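\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ins}{int}

\begin{document}

\title[Shear-thickening two-phase Stokes flow]{Analysis of a two-phase Stokes flow\\ with two shear-thickening fluids}
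\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two immiscible power-law fluids which fill a bounded planar container and are driven by the surface tension of their interface. Inertia is neglected. The fluids have arbitrary consistencies and a common growth exponent $p>2$, so that their viscosities vanish with the strain rate. For two-phase flows with this degenerate rheology, only varifold solutions seem to have been available. We prove that every embedded closed curve with square-integrable curvature generates a solution whose interface keeps this regularity for a positive time. We then show that a solution which remains uniformly regular becomes a circle in finite time and stays at rest afterwards. In particular, nearly circular interfaces generate global solutions with this behaviour. No thin-film approximation is made.
\end{abstract}

\maketitle

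\noindent\textsc{MSC (2020): 76A05, 76D45, 35R35, 35Q35, 35B40, 35B65.}

\noindent\textsc{Keywords: two-phase flow, power-law fluid, surface tension, free boundary problem, degenerate Stokes system, finite-time convergence.}

\section{Introduction}

Surface tension pulls a viscous drop towards a round shape. In Newtonian fluids this shape is approached at an exponential rate. The present paper is about shear-thickening fluids of Ostwald--de Waele type. Their viscosity decreases to zero as the motion slows down, which suggests that the round shape is reached in finite time. The same degeneracy is an obstacle to constructing solutions in the first place.

We study the quasi-stationary problem in a bounded domain $\Omega\subset\R^2$. The unknowns are a closed curve $\Gamma(t)\subset\Omega$, the velocity $u$ and the pressure $P$, and they satisfy
\begin{equation}\label{eq:P}\tag{P}
\begin{cases}
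\dv\Sigma=0,\quad \dv u=0,\quad \Sigma=\mu_\pm|Du|^{p-2}Du-PI &\text{in }\Omega\setminus\Gamma(t),\\
u_+=u_-,\quad (\Sigma_+-\Sigma_-)n=\kappa n,\quad V_n=u\cdot n&\text{on }\Gamma(t),\\
u=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
The indices $-$ and $+$ refer to the inner and the outer fluid, $\mu_\pm>0$ are constants, and $Du$ is the symmetric gradient. Moreover, $n$, $\kappa$ and $V_n$ are the inner normal, the curvature and the normal velocity of $\Gamma(t)$. The surface tension is scaled to one. The fluids are Newtonian for $p=2$ and shear-thickening for $p>2$.

The Newtonian theory is well developed. We refer to \cite{GP,MP,PS} for quasi-stationary capillary flows and to \cite{KPW} for the exponential stability of spheres in the presence of inertia. Hieber and Saito \cite{HS} obtained strong solutions with small data for non-Newtonian two-phase flows whose viscosities are smooth and positive at zero strain rate. These results are based on linear theory. They do not apply to \eqref{eq:P} with $p>2$, because the viscous operator has a vanishing linearisation at rest.

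For degenerate power laws with surface tension, the closest results known to us are due to Plotnikov \cite{Pl} and Abels \cite{Ab}, who include inertia. They construct generalised solutions in which the interface is described by a varifold. This notion allows for oscillations and for hidden pieces of interface, and the existence of ordinary weak solutions is left open in \cite{Ab}. For Newtonian fluids, varifold solutions agree with the strong solution while the latter exists \cite{FH}. For $p>2$ we know of no existence result with a regular interface, with or without inertia, even for short times and smooth initial curves close to a circle.

More is known after lubrication approximation. Lienstromberg, Pernas-Casta\~no and Vel\'azquez \cite{LPV} derived a fourth-order equation for a thin power-law film on a cylinder. They showed that shear-thickening films which start near a circle become a circle in finite time. Their argument bounds the dissipation from below by a power of the energy with exponent less than one. For small energy, the resulting extinction time is shorter than the local time of existence, so that no estimate of higher derivatives for large times is needed. Related thin-film results can be found in \cite{JLN,GJL,GLN}.

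We carry this idea over to the free boundary problem \eqref{eq:P} itself, for every $p>2$ and all $\mu_\pm>0$. Theorem \ref{thm:local} shows that every embedded curve of class $H^2$ generates a local solution whose interface stays embedded and of class $H^2$. No smallness is assumed. The solution can be continued unless the integral of $\kappa^2$ becomes unbounded or the interface approaches itself or the wall. Theorem \ref{thm:global} shows that every solution which avoids these degenerations becomes a circle in finite time. It also gives global existence when the isoperimetric deficit of the initial curve is small.

The main new ingredient is an upper bound for the growth of $\int\kappa^2\,ds$ (Proposition \ref{prop:curv}). We obtain it by taking difference quotients along the interface, a standard method for the boundary regularity of shear-thickening flows, see e.g.\ \cite{BKR}. Since the interface is curved, a term appears which contains the full gradient of the difference quotient of $u$. The degenerate dissipation does not control this term to the required order. We therefore move the difference quotient onto the stress and the coordinates, at the price of a third derivative of the interface. This derivative can be absorbed, because the curvature is the jump of the normal stress.

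To close the estimate we need $\nabla u\in L_{3p-2}$ near the interface. We prove this by the comparison method of Caffarelli and Peral \cite{CP}, in the form given by Shen \cite{Sh}. That method was applied to the power-law Stokes system in \cite{DK}. Our comparison problem has layered coefficients, as in the theory of laminates \cite{CKV}. We also use regularising coordinates of the kind employed for water waves \cite{La}, and Hurwitz's Fourier proof of the isoperimetric inequality \cite{Hu}.

Some questions remain open. We do not prove uniqueness before the circle is reached. Inertia, three space dimensions, exponents $p<2$ and different exponents in the two phases are not covered. In particular, we do not solve the problem of global weak solutions with large data from \cite{Ab}.

The paper is organised as follows. Section \ref{sec:model} contains the notion of solution and the coordinates used near the interface. Local existence is proved in Section \ref{sec:local}, with the higher integrability in Section \ref{sec:CZ}, the curvature estimate in Section \ref{sec:curv} and the approximation scheme in Section \ref{sec:approx}. Section \ref{sec:global} is devoted to the convergence to a circle and to global existence.

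\section{Physical model and notion of solution}\label{sec:model}

In this section we give a precise meaning to \eqref{eq:P} and collect the tools used later. Throughout, $\Omega\subset\R^2$ is a bounded Lipschitz domain, $p>2$ and $p'=p/(p-1)$.

\subsection{The Stokes system for two power-law fluids}

An \emph{interface} is an embedded closed curve $\Gamma\subset\Omega$ of class $H^2$. We denote its length by $L$ and its counterclockwise arc-length parametrisation by $\gamma\colon\T_L=\R/L\Z\to\Gamma$. With $a^\perp=(-a_2,a_1)$ we have $\tau=\gamma'$, $n=\tau^\perp$ and $\gamma''=\kappa n$. The bounded component of $\R^2\setminus\Gamma$ is denoted by $\ins\Gamma$. We set $\mu_\Gamma=\mu_-$ in $\ins\Gamma$ and $\mu_\Gamma=\mu_+$ elsewhere. The curve may surround holes of $\Omega$, as in the annular geometry of \cite{LPV}.

For $K\ge1$, let $\cA_K$ be the set of interfaces with
\begin{equation}\label{eq:AK}
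\int_\Gamma\kappa^2\,ds\le K,\qquad \frac1K\le L\le K,\qquad |\gamma(s)-\gamma(s')|\ge\frac{|s-s'|}{K},\qquad \dist(\Gamma,\partial\Omega)\ge\frac1K,
\end{equation}
where $|s-s'|$ is the distance in $\T_L$. Every interface belongs to some $\cA_K$. Unless stated otherwise, positive constants $c,C$ depend only on $K$, $p$, $\mu_\pm$ and $\Omega$.

\medskip
\noindent\textsc{Notation and standard tools. }
We write $L_a$ and $W^k_a$ for Lebesgue and Sobolev spaces, $W^1_{a,0}$ for zero boundary values, and $\bar g$ for the mean of $g$. Gradients of vector fields are $(\nabla\varphi)_{ij}=\partial_j\varphi_i$. The map $S(D)=|D|^{p-2}D$ satisfies
\begin{equation}\label{eq:S}
\begin{aligned}
|S(D)-S(D')|&\le C(|D|+|D'|)^{p-2}|D-D'|,\\
|D-D'|^p&\le C\,\bigl(S(D)-S(D')\bigr):(D-D'),\\
|S(D)-S(D')|^2&\le C(|D|+|D'|)^{p-2}\bigl(S(D)-S(D')\bigr):(D-D').
\end{aligned}
\end{equation}
We use Korn's inequality $\|\nabla\varphi\|_{L_p}\le C\|D\varphi\|_{L_p}$ for $\varphi\in W^1_{p,0}$, and the following two facts for a bounded Lipschitz domain $U$ and $1<a<\infty$.
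\begin{itemize}
\item[(B)] (Bogovski\u{\i}) Every $g\in L_a(U)$ with $\bar g=0$ is the divergence of some $z\in W^1_{a,0}(U)$ with $\|\nabla z\|_{L_a}\le C\|g\|_{L_a}$.
\item[(N)] (Ne\v{c}as) If a distribution $g$ satisfies $|\langle g,\dv z\rangle|\le M\|\nabla z\|_{L_{a'}}$ for all $z\in C_c^\infty(U;\R^2)$, then $g\in L_a(U)$ and $\|g-\bar g\|_{L_a}\le CM$.
\end{itemize}
The constants in (B) and (N) depend only on $a$ and on the John constant of $U$, see \cite{ADM,DRS}. They are thus the same for all discs, and they are uniform for images of a fixed domain under maps with bounded bi-Lipschitz constants.

Shifts and difference quotients are always taken in the first variable. We write $g_h=g(\cdot+he_1)$ and $\partial^hg=(g_h-g)/h$, so that
\[
\partial^h(fg)=(\partial^hf)g_h+f\,\partial^hg,\qquad \int f\,\partial^hg=-\int(\partial^{-h}f)\,g .
\]

\begin{lemma}[The velocity field]\label{lem:u}
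Let $\Gamma\in\cA_K$. There are a unique divergence-free $u=u_\Gamma\in W^1_{p,0}(\Omega)$ and a unique $P\in L_{p'}(\Omega)$ with $\bar P=0$ such that $\Sigma=\mu_\Gamma S(Du)-PI$ satisfies
\begin{equation}\label{eq:weak}
\int_\Omega\Sigma:\nabla\varphi\,dx=\int_{\T_L}\gamma''\cdot\varphi(\gamma)\,ds,\qquad \varphi\in W^1_{p,0}(\Omega).
\end{equation}
Moreover, $\|u\|_{W^1_p}+\|u\|_{L_\infty}+\|P\|_{L_{p'}}\le C$. If regular parametrisations of interfaces $\Gamma_j$ are bounded in $H^2$ and converge in $C^1$ to a regular parametrisation of $\Gamma$, then $u_{\Gamma_j}\to u_\Gamma$ in $W^1_p(\Omega)$ and uniformly.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:weak} is a measure $F_\Gamma$ of total variation at most $K$, and $W^1_p(\Omega)$ embeds compactly into $C(\bar\Omega)$. The field $u$ is the minimiser of the strictly convex and coercive functional $\frac1p\int\mu_\Gamma|Dv|^p-F_\Gamma(v)$ among divergence-free $v\in W^1_{p,0}(\Omega)$. The pressure is provided by (B). The bounds follow from the choice $\varphi=u$ and from (N).

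For a regular parametrisation $\gamma_j=\gamma_j(\theta)$ we have $F_{\Gamma_j}(\varphi)=\int\partial_\theta\tau_j\cdot\varphi(\gamma_j)\,d\theta$, and $\partial_\theta\tau_j\rightharpoonup\partial_\theta\tau$ in $L_2$. Hence $F_{\Gamma_j}\to F_\Gamma$ weakly as measures and, by the compact embedding, strongly in $(W^1_{p,0})'$. Also $\mu_{\Gamma_j}\to\mu_\Gamma$ almost everywhere. Testing both equations with $u_{\Gamma_j}-u_\Gamma$ and using \eqref{eq:S} gives
\[
c\|\nabla(u_{\Gamma_j}-u_\Gamma)\|_{L_p}^{p-1}\le\|F_{\Gamma_j}-F_\Gamma\|_{(W^1_{p,0})'}+\|(\mu_{\Gamma_j}-\mu_\Gamma)S(Du_\Gamma)\|_{L_{p'}}\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{definition}\label{def:sol}
A family of interfaces $\Gamma(t)$, $t\in I$, is a \emph{solution} of \eqref{eq:P} if every compact subinterval of $I$ is a finite union of compact intervals $I'$ on which $\Gamma(t)$ has a regular parametrisation over a circle $\T$ with
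\[
\gamma\in C\bigl(I';C^1(\T)\bigr)\cap C^1\bigl(I';C(\T)\bigr),\qquad \sup_{t\in I'}\|\gamma(t)\|_{H^2(\T)}<\infty,\qquad \partial_t\gamma\cdot n=u_{\Gamma(t)}(\gamma)\cdot n .
\]
\end{definition}

Thus the kinematic condition holds at every point, and the velocity is continuous in time with values in $W^1_p(\Omega)$. We extend $u$ by zero to $\R^2$ and define the dissipation by
\[
\cD[\Gamma]=\int_\Omega\mu_\Gamma|Du_\Gamma|^p\,dx .
\]

\begin{lemma}[Transport and energy dissipation]\label{lem:energy}
Every solution satisfies
\begin{equation}\label{eq:transport}
\frac{d}{dt}\int_{\ins\Gamma(t)}\phi\,dx=\int_{\ins\Gamma(t)}u\cdot\nabla\phi\,dx\quad\text{for }\phi\in C^1(\R^2),\qquad \frac{d}{dt}L(t)=-\cD[\Gamma(t)] .
\end{equation}
In particular, the enclosed area is conserved.
\end{lemma}

\begin{proof}
For $t'$ near $t$, let $\dot\gamma=(\gamma(t')-\gamma(t))/(t'-t)$ and $\gamma_\lambda=(1-\lambda)\gamma(t)+\lambda\gamma(t')$, and let $\tau_\lambda$ be the unit tangent of $\gamma_\lambda$. By Stokes' theorem and an integration by parts, respectively, the difference quotients of the two quantities in \eqref{eq:transport} are
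\[
-\int_0^1\!\!\int_\T\phi(\gamma_\lambda)\,\dot\gamma\cdot\partial_\theta\gamma_\lambda^\perp\,d\theta\,d\lambda\qquad\text{and}\qquad-\int_0^1\!\!\int_\T\dot\gamma\cdot\partial_\theta\tau_\lambda\,d\theta\,d\lambda .
\]
As $t'\to t$, we have $\dot\gamma\to\partial_t\gamma$ uniformly and $\partial_\theta\tau_\lambda\rightharpoonup\partial_\theta\tau$ in $L_2$. The limits are $-\int_\Gamma\phi\,u\cdot n\,ds$ and $-\int_\Gamma\kappa n\cdot u\,ds$. The divergence theorem and \eqref{eq:weak} with $\varphi=u$ complete the proof.
\end{proof}

\subsection{Coordinates near the interface}

For $k\in C_c^\infty(-1,1)$ and a function $g$ on $\T_L$ we set
\[
\cR_kg(s,y)=\int_\R k(\xi)\,g(s-y\xi)\,d\xi,\qquad Q_\delta=\T_L\times(-\delta,\delta).
\]
Then
\begin{equation}\label{eq:Rrules}
\partial_s\cR_kg=\cR_kg',\qquad \partial_y\cR_kg=\cR_{-\xi k}\,g',\qquad y\,\cR_kg'=\cR_{k'}g .
\end{equation}
For $1<a<\infty$ and $\delta\le L/2$ we also have
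\begin{equation}\label{eq:ext}
\|\cR_kg\|_{L_{2a}(Q_\delta)}\le C(a,k)\,\|g\|_{L_a(\T_L)} .
\end{equation}
Indeed, $|\cR_kg(s,y)|\le C\min\{\mathcal Mg(s),|y|^{-1/a}\|g\|_{L_a}\}$, where $\mathcal M$ is the maximal function. Hence $\int|\cR_kg|^{2a}dy\le C\|g\|_{L_a}^a(\mathcal Mg(s))^a$, and \eqref{eq:ext} follows by integration in $s$.

We fix an even function $\rho\in C_c^\infty(-1,1)$ with $\rho\ge0$ and $\int\rho=1$, and define
\[
\Phi(s,y)=\cR_\rho\gamma(s,y)+y\,\cR_\rho n(s,y).
\]

\begin{lemma}\label{lem:Phi}
There is $\delta_0=\delta_0(K)\in(0,\frac1{4K})$ such that the following holds for all $\Gamma\in\cA_K$.
\begin{itemize}
\item[(i)] Each entry of $\nabla\Phi$ is a fixed linear combination of functions $\cR_k\tau_i$. Moreover,
\[
\bigl|\partial_s\Phi(s,y)-\tau(s)\bigr|+\bigl|\partial_y\Phi(s,y)-n(s)\bigr|\le C|y|^{1/2},\qquad \|\partial_s\nabla\Phi\|_{L_4(Q_{\delta_0})}\le C .
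\]
\item[(ii)] $\Phi$ is a $C^1$-diffeomorphism of $\bar Q_{\delta_0}$ onto a subset of $\Omega$, with bi-Lipschitz constant at most $C$ and $\frac12\le\det\nabla\Phi\le2$. It satisfies $\Phi(s,0)=\gamma(s)$ and maps the halves $\{y>0\}$ and $\{y<0\}$ to different sides of $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) With $\rho_1=-\xi\rho$, the rules \eqref{eq:Rrules} give $\partial_s\Phi=\cR_\rho\tau+\cR_{\rho'}n$ and $\partial_y\Phi=\cR_{\rho_1}\tau+\cR_{\rho+\rho_1'}n$. The kernels $\rho'$, $\rho_1$, $\rho_1'$ have integral zero, and $|\tau(s)-\tau(s')|\le(K|s-s'|)^{1/2}$. This yields the first bound. The second one is \eqref{eq:ext} with $a=2$.

(ii) By (i) there is $\ell=\ell(K)>0$ such that $\nabla\Phi$ is within $\frac1{10}$ of a fixed rotation on each box $\{|s-s_0|\le\ell,\ |y|\le\ell\}$. Hence $\Phi$ is bi-Lipschitz on these boxes. If $|s-s'|\ge\ell$ and $|y|,|y'|\le\delta_0\le\ell/(8K)$, then $|\Phi(s,y)-\gamma(s)|\le2\delta_0$ and \eqref{eq:AK} give $|\Phi(s,y)-\Phi(s',y')|\ge|s-s'|/(2K)$. So $\Phi$ is bi-Lipschitz on $\bar Q_{\delta_0}$, and its image lies in $\Omega$. The images of the two halves are connected and disjoint from $\Gamma$. Together with $\Gamma$ they form a neighbourhood of $\Gamma$, so they lie on different sides.
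\end{proof}

We write $A=(\nabla\Phi)^{-1}$, $J=\det\nabla\Phi$ and $N=JA$. In two dimensions $N$ is a linear function of $\nabla\Phi$. A tilde denotes composition with $\Phi$. In particular, $\tilde\mu=\mu_\Gamma\circ\Phi$ depends only on the sign of $y$, and $\tilde D=(Du)\circ\Phi$ is the symmetric part of $\nabla\tilde u\,A$. For $\varphi\in W^1_{p,0}(Q_{\delta_0})$, equation \eqref{eq:weak} becomes
\begin{equation}\label{eq:flat}
\int\tilde\Sigma N^T:\nabla\varphi\,ds\,dy=\int_{\T_L}\gamma''\cdot\varphi(s,0)\,ds,\qquad \tilde\Sigma=\tilde\mu\,S(\tilde D)-\tilde PI,\qquad \tr(\nabla\tilde u\,A)=0 .
\end{equation}

\section{Local existence for arbitrary interfaces}\label{sec:local}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:local}
Let $p>2$ and $K\ge1$. There is $T>0$, depending only on $K$, $p$, $\mu_\pm$ and $\Omega$, such that every $\Gamma_0\in\cA_K$ is the initial value of a solution of \eqref{eq:P} on $[0,T]$ with $\Gamma(t)\in\cA_{2K}$ for all $t\in[0,T]$.

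This solution can be continued to an interval $[0,T_{\max})$ such that either $T_{\max}=\infty$, or one of the quantities
\[
\int_{\Gamma(t)}\kappa^2\,ds,\qquad \sup_{s\ne s'}\frac{|s-s'|}{|\gamma(t,s)-\gamma(t,s')|},\qquad \frac1{\dist(\Gamma(t),\partial\Omega)}
\]
is unbounded as $t\nearrow T_{\max}$.
\end{theorem}

Sections \ref{sec:CZ} and \ref{sec:curv} contain estimates for a fixed interface. They involve the exponents
\[
q=p'+2\in(3,4),\qquad r=\frac q2,\qquad m=(p-1)q=3p-2,
\]
which satisfy
\begin{equation}\label{eq:exp}
\frac3q+\frac1m=1,\qquad \frac1r=\frac12+\frac{p-2}{2m},\qquad r'=\frac mp,\qquad p<m<4(p-1).
\end{equation}

\subsection{Higher integrability near the interface}\label{sec:CZ}

We begin with a model problem in which the interface is a straight line. Here $B_R$ is the disc of radius $R$ about the origin.

\begin{lemma}[Layered fluids]\label{lem:layer}
Let $\mu=\mu(x_2)$ be measurable with values between $\mu_-$ and $\mu_+$. Let $v\in W^1_p(B_2)$ be divergence-free and assume that $\int\mu S(Dv):D\varphi=0$ for all divergence-free $\varphi\in W^1_{p,0}(B_2)$. Then
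\[
\|\nabla v\|_{L_{4(p-1)}(B_1)}\le C(p,\mu_\pm)\,\|\nabla v\|_{L_p(B_2)} .
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\|\nabla v\|_{L_p(B_2)}=1$. After subtracting a constant from $v$ we have $v=\nabla^\perp\psi$ with $\|\psi\|_{W^2_p(B_2)}\le C$. For small $h\neq0$ we set
\[
\sigma=\mu S(Dv),\qquad X=\partial^h\sigma:\partial^hDv\ge0,\qquad \Lambda=|Dv|+|Dv_h| .
\]
Since $\mu_h=\mu$, it follows from \eqref{eq:S} that
\begin{equation}\label{eq:sigmah}
|\partial^h\sigma|\le C\Lambda^{\frac{p-2}2}X^{\frac12},\qquad |Dv_h-Dv|^p\le Ch^2X .
\end{equation}

(i) \emph{Tangential regularity.} Let $\zeta\in C_c^\infty(B_{15/8})$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $B_{7/4}$. The field $\varphi=\nabla^\perp(\zeta^4\partial^h\psi)$ is divergence-free, so $\int\partial^h\sigma:D\varphi=0$. Moreover, $|D\varphi-\zeta^4\partial^hDv|\le C\zeta^2(|\partial^h\psi|+|\nabla\partial^h\psi|)$. H\"older's inequality with $\frac12+\frac{p-2}{2p}+\frac1p=1$ gives
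\[
\int\zeta^4X\le C\int\zeta^2X^{\frac12}\Lambda^{\frac{p-2}2}\bigl(|\partial^h\psi|+|\nabla\partial^h\psi|\bigr)\le C\Bigl(\int\zeta^4X\Bigr)^{\frac12}.
\]
Hence $\int_{B_{7/4}}X\le C$.

(ii) \emph{Integrability of $\partial_1v$.} Let $w$ be the product of $v$ with a smooth function that is supported in $B_{13/8}$ and equal to one on $B_{3/2}$. By (i), \eqref{eq:sigmah} and Korn's inequality,
\begin{equation}\label{eq:nik}
\|\nabla(w_h-w)\|_{L_p(\R^2)}\le C|h|^{2/p}.
\end{equation}
Since $\partial^hw$ is an average of shifts of $\partial_1w$, this implies $\|\partial_1w-\partial^hw\|_{L_p}\le C|h|^{2/p}$. In addition,
\[
\|\partial^hw(\cdot+he_2)-\partial^hw\|_{L_p}\le|h|\,\|\partial_2\partial^hw\|_{L_p}=\|\partial_2(w_h-w)\|_{L_p}\le C|h|^{2/p}.
\]
Thus the increments of $\partial_1w$ in both coordinate directions are bounded in $L_p$ by $C|h|^{2/p}$. This means that $\partial_1w$ is bounded in the Besov space $B^{2/p}_{p,\infty}(\R^2)$, which embeds into $L_a$ for $p\le a<\infty$. Therefore
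\begin{equation}\label{eq:d1v}
\|\partial_1v\|_{L_a(B_{3/2})}\le C_a\qquad\text{for all }a<\infty .
\end{equation}

(iii) \emph{Integrability of the shear stress.} The matrix $\sigma$ is symmetric and trace-free. Testing with $\nabla^\perp\phi$ shows that, in the sense of distributions,
\begin{equation}\label{eq:curl}
\partial_2^2\sigma_{12}=\partial_1^2\sigma_{12}-2\,\partial_1\partial_2\sigma_{11}.
\end{equation}
Moreover, $\dv v=0$ and $|(Dv)_{12}|^{p-1}\le C|\sigma_{12}|$ imply
\begin{equation}\label{eq:pointwise}
|\nabla v|\le C\bigl(|\partial_1v|+|\sigma_{12}|^{\frac1{p-1}}\bigr).
\end{equation}
Assume that $\|\sigma\|_{L_a(B_R)}\le C$ for some $a>1$ and $R\le\frac32$, and let $R'<R$. Set
\[
a^*=\frac{2(p-1)}{p-2}\,a>2a,\qquad \frac1b=\frac12+\frac1{a^*},
\]
so that $1<b<2$. Then $\Lambda^{(p-2)/2}$ is bounded in $L_{a^*}(B_{R'})$. By (i) and \eqref{eq:sigmah}, we obtain $\|\partial_1\sigma\|_{L_b(B_{R'})}\le C$. In view of \eqref{eq:curl}, both partial derivatives of $g=\partial_2\sigma_{12}$ are derivatives of functions that are bounded in $L_b(B_{R'})$. So (N) gives $\|g-\bar g\|_{L_b(B_{R'})}\le C$. Testing $g$ with a fixed bump function shows that $|\bar g|\le C$. Hence $\sigma_{12}$ is bounded in $W^1_b(B_{R'})\hookrightarrow L_{a^*}(B_{R'})$. By \eqref{eq:d1v} and \eqref{eq:pointwise}, we conclude that $\|\sigma\|_{L_{a^*}(B_{R'})}\le C$.

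We start from $a=p'$ and apply this step twice. Each time the exponent is at least doubled, so $\|\sigma\|_{L_4(B_1)}\le C$. The claim now follows from \eqref{eq:d1v} and \eqref{eq:pointwise}.
\end{proof}

To pass to curved interfaces we use the following special case of Shen's real-variable theorem \cite[Section 4.2]{Sh}.

\begin{lemma}[Shen]\label{lem:shen}
For $2<a<b$ and $C_0\ge1$ there are $\eta_0,C_1>0$ with the following property. Let $B_0$ be a disc, $F\in L_2(4B_0)$ and $f\in L_a(4B_0)$. Suppose that for each disc $B$ with $4B\subset4B_0$ one has $|F|\le F_B+R_B$ on $2B$, where $F_B,R_B\ge0$ and
\[
\Bigl(\fint_{2B}R_B^b\Bigr)^{\frac1b}\le C_0\Bigl(\fint_{4B}F^2+f^2\Bigr)^{\frac12},\qquad
\Bigl(\fint_{2B}F_B^2\Bigr)^{\frac12}\le\eta_0\Bigl(\fint_{4B}F^2\Bigr)^{\frac12}+C_0\Bigl(\fint_{4B}f^2\Bigr)^{\frac12}.
\]
Then $F\in L_a(B_0)$ and
$\bigl(\fint_{B_0}|F|^a\bigr)^{1/a}\le C_1\bigl(\fint_{4B_0}F^2\bigr)^{1/2}+C_1\bigl(\fint_{4B_0}|f|^a\bigr)^{1/a}$.
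\end{lemma}

\begin{proposition}[Higher integrability]\label{prop:CZ}
There is $\delta\in(0,\delta_0/8)$, depending only on $K$, $p$ and $\mu_\pm$, such that all $\Gamma\in\cA_K$ satisfy
\[
\|\nabla\tilde u\|_{L_m(Q_\delta)}+\|\tilde P\|_{L_q(Q_\delta)}+\|\tilde\Sigma\|_{L_q(Q_\delta)}\le C .
\]
\end{proposition}

\begin{proof}
The trace on $\{y=0\}$ maps $W^1_{4/3}(Q_{\delta_0})$ into $L_2(\T_L)$. By the Hahn--Banach theorem, the right-hand side of \eqref{eq:flat} therefore equals $\int G:\nabla\varphi$ for some $G$ with $\|G\|_{L_4(Q_{\delta_0})}\le C$.

Fix $s_0\in\T_L$ and let $B_0$ be the disc of radius $2\delta$ about $(s_0,0)$. The problem is invariant under rotations of the physical plane, so we may assume that $\tau(s_0)=e_1$. By Lemma \ref{lem:Phi},
\[
|A-I|+|N-I|\le\eta:=C\delta^{1/2}\qquad\text{on }4B_0 .
\]
Let $B'\subset4B_0$ be a disc. In steps (i) and (ii), $\|\cdot\|_a$ is the $L_a$-norm for the normalised measure on $B'$, and the constants depend only on $p$ and $\mu_\pm$. We abbreviate $e=\|\nabla\tilde u\|_p$ and $g=\|G\|_{p'}$.

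(i) \emph{The pressure.} Let $\hat P$ be $\tilde P$ minus its mean over $B'$. For $\varphi\in W^1_{p,0}(B')$ we have $\int\tr(\nabla\varphi\,N)=\int\dv(\varphi\circ\Phi^{-1})=0$. Hence \eqref{eq:flat} can be written as
\begin{equation}\label{eq:pert}
\int\bigl(\tilde\mu S(\tilde D)-\hat PI\bigr):\nabla\varphi=\int\Bigl(G-\bigl(\tilde\mu S(\tilde D)-\hat PI\bigr)(N-I)^T\Bigr):\nabla\varphi .
\end{equation}
By (N) we get $\|\hat P\|_{p'}\le C(e^{p-1}+g+\eta\|\hat P\|_{p'})$. For small $\eta$ this gives $\|\hat P\|_{p'}\le C(e^{p-1}+g)$.

(ii) \emph{Comparison with a layered flow.} The constraint in \eqref{eq:flat} yields $|\dv\tilde u|\le C\eta|\nabla\tilde u|$. We subtract from $\tilde u$ a multiple of the identity map, to remove the mean of the divergence, and then a field given by (B). The result is a divergence-free $\hat u$ with $\|\nabla(\hat u-\tilde u)\|_p\le C\eta e$. Thus $\|D\hat u-\tilde D\|_p\le C\eta e$, and \eqref{eq:S} gives $\|S(D\hat u)-S(\tilde D)\|_{p'}\le C\eta e^{p-1}$. Together with \eqref{eq:pert} and (i), this shows that
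\[
\Bigl|\fint_{B'}\tilde\mu S(D\hat u):D\varphi\Bigr|\le C(\eta e^{p-1}+g)\|\nabla\varphi\|_p
\]
for all divergence-free $\varphi\in W^1_{p,0}(B')$. Let $v$ minimise $\int_{B'}\tilde\mu|Dv|^p$ among divergence-free fields in $\hat u+W^1_{p,0}(B')$. We choose $\varphi=\hat u-v$ and use the equation for $v$, \eqref{eq:S} and Korn's inequality. This gives $\|\nabla(\hat u-v)\|_p^{p-1}\le C(\eta e^{p-1}+g)$. Since $\tilde\mu$ depends only on $y$, Lemma \ref{lem:layer} applies to $v$ after scaling. Altogether,
\begin{equation}\label{eq:comp}
\|\nabla(\tilde u-v)\|_p\le C\bigl(\eta^{\frac1{p-1}}e+g^{\frac1{p-1}}\bigr),\qquad
\Bigl(\fint_{\frac12B'}|\nabla v|^{4(p-1)}\Bigr)^{\frac1{4(p-1)}}\le C\bigl(e+g^{\frac1{p-1}}\bigr).
\end{equation}

(iii) \emph{Conclusion.} We apply Lemma \ref{lem:shen} with $B'=4B$, $a=2m/p$, $b=8(p-1)/p$ and
\[
F=|\nabla\tilde u|^{p/2},\qquad f=|G|^{p'/2},\qquad F_B=|2\nabla(\tilde u-v)|^{p/2},\qquad R_B=|2\nabla v|^{p/2}.
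\]
We have $2<a<b$ by \eqref{eq:exp}, and $f^a=|G|^q$ is integrable because $q<4$. By \eqref{eq:comp}, the hypotheses hold with $C_0=C_0(p,\mu_\pm)$ once $\delta$ is small enough. We fix such a $\delta$. Together with Lemma \ref{lem:u} we obtain $\|\nabla\tilde u\|_{L_m(B_0)}\le C$, and a bounded number of such discs cover $Q_\delta$.

It follows that $S(Du)$ is bounded in $L_q(\Phi(Q_\delta))$. Since $q'>\frac43$, equation \eqref{eq:weak} and (N) on $\Phi(Q_\delta)$ bound $P$ minus its mean in $L_q$. The mean is bounded by Lemma \ref{lem:u}.
\end{proof}

\subsection{The curvature estimate}\label{sec:curv}

Let $\cW[\Gamma]=\int_\Gamma\kappa^2\,ds$. If an interface of class $H^4$ moves with normal velocity $V_n$, then $\cW$ changes at the rate $\int_\Gamma(2\kappa''+\kappa^3)V_n\,ds$. The Frenet equations give
\begin{equation}\label{eq:frenet}
(2\kappa''+\kappa^3)\,n=2\gamma''''+3(\kappa^2\tau)' .
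\end{equation}
For $V_n=u_\Gamma\cdot n$, this rate has an upper bound which involves no derivative of $\kappa$.

\begin{proposition}[Curvature estimate]\label{prop:curv}
If $\Gamma\in\cA_K$ and $\gamma\in H^4(\T_L)$, then
\[
\int_\Gamma(2\kappa''+\kappa^3)\,u_\Gamma\cdot n\,ds\le C .
\]
\end{proposition}

\begin{proof}
We work on $Q=Q_\delta$ with $\delta$ from Proposition \ref{prop:CZ}, and $\|\cdot\|_a$ now denotes the norm of $L_a(Q)$. Fix $\zeta=\zeta(y)\in C_c^\infty(-\delta,\delta)$ with $0\le\zeta\le1$ and $\zeta=1$ for $|y|\le\delta/2$. Lemma \ref{lem:Phi} and Proposition \ref{prop:CZ} give, uniformly in $h\ne0$,
\begin{equation}\label{eq:known}
\|\nabla\tilde u\|_m+\|\tilde P\|_q+\|\tilde\Sigma\|_q+\|\partial_s\nabla\Phi\|_q+\|\partial^hA\|_q+\|\partial^hN\|_q+\|\partial^hJ\|_q\le C .
\end{equation}
Taking a difference quotient in \eqref{eq:flat}, we find for $\varphi\in W^1_{p,0}(Q)$ that
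\begin{equation}\label{eq:diff}
\int_QM:\nabla\varphi=\int_{\T_L}\partial^h\gamma''\cdot\varphi(s,0)\,ds,\qquad M=\partial^h(\tilde\Sigma N^T)=(\partial^h\tilde\Sigma)N_h^T+\tilde\Sigma\,\partial^hN^T .
\end{equation}
We introduce the finite, non-negative quantities
\[
X_h=\int_Q\zeta^2J_h\,\tilde\mu\,\partial^h\bigl(S(\tilde D)\bigr):\partial^h\tilde D,\qquad Y_h=\|\partial^h\partial_s\nabla\Phi\|_r,\qquad Z_h=\|\zeta\,\partial^h\tilde\Sigma\|_r .
\]
Since $r=q/2$, the bounds \eqref{eq:known} imply
\begin{equation}\label{eq:M}
\|\tilde\Sigma\,\partial^hN^T\|_r\le C,\qquad \|\zeta M\|_r\le C(1+Z_h).
\end{equation}

(i) \emph{The dissipation controls the stress.} By the last inequality in \eqref{eq:S}, H\"older's inequality and \eqref{eq:exp},
\[
\bigl\|\zeta\,\partial^h\bigl(S(\tilde D)\bigr)\bigr\|_r\le C\|\tilde D\|_m^{\frac{p-2}2}X_h^{1/2}\le CX_h^{1/2}.
\]
To estimate the pressure, let $Q'$ be one of the two halves of $Q$, and let $z$ be Lipschitz with compact support in $Q'$. We take $\varphi=\zeta z$ in \eqref{eq:diff}. The right-hand side vanishes, and we obtain
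\[
\int_{Q'}\zeta\,\partial^h\tilde P\,\tr(\nabla z\,N_h)=\int_{Q'}\zeta\Bigl(\tilde\mu\,\partial^h\bigl(S(\tilde D)\bigr)N_h^T+\tilde\Sigma\,\partial^hN^T\Bigr):\nabla z-\int_{Q'}\tilde\Sigma N^T:(\partial^{-h}z\otimes\nabla\zeta).
\]
This is bounded by $C(1+X_h^{1/2})\|\nabla z\|_{r'}$. The expression $\tr(\nabla z\,N_h)/J_h$ is the divergence in the coordinates $\Phi_h$. We may therefore apply (N) on the domain $\Phi_h(Q')=\Phi(Q')$. The relevant mean value is bounded, because
\[
\Bigl|\int_{Q'}\zeta\,(\partial^h\tilde P)\,J_h\Bigr|=\Bigl|\int_{Q'}\zeta\,\tilde P\,\partial^hJ\Bigr|\le C .
\]
Hence $\|\zeta\partial^h\tilde P\|_r\le C(1+X_h^{1/2})$, and so
\begin{equation}\label{eq:ZX}
Z_h\le C\bigl(1+X_h^{1/2}\bigr).
\end{equation}

(ii) \emph{The stress controls the geometry.} By Lemma \ref{lem:Phi}(i), the entries of $\partial^h\partial_s\nabla\Phi$ are linear combinations of functions $\cR_k(\partial^h\gamma_i'')$. Fix $(s,y)$ with $0<|y|\le\delta/2$, and use in \eqref{eq:diff} the test function
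\[
\varphi(s',y')=\frac1{|y|}\,k\Bigl(\frac{s-s'}y\Bigr)\,\zeta\Bigl(\frac{\delta y'}y\Bigr)\,e_i .
\]
The right-hand side of \eqref{eq:diff} is then $\cR_k(\partial^h\gamma_i'')(s,y)$. We have $|\nabla\varphi|\le Cy^{-2}$, and $\varphi$ is supported in the square $\{|s'-s|\le|y|,\ |y'|\le|y|\}$. On this square $\zeta=1$, and it lies in the disc of radius $3|y|$ about $(s,y)$. Therefore
\[
|\cR_k(\partial^h\gamma_i'')(s,y)|\le C\,\mathcal M(\zeta M)(s,y),\qquad 0<|y|\le\delta/2,
\]
where $\mathcal M$ is the maximal function on $\T_L\times\R$. For $|y|>\delta/2$ we write $\cR_k(\partial^h\gamma_i'')=y^{-1}\cR_{k'}(\partial^h\gamma_i')$, which is bounded in $L_4$ by \eqref{eq:ext}. Since $r>1$, the maximal inequality and \eqref{eq:M} give
\begin{equation}\label{eq:YZ}
Y_h\le C(1+Z_h).
\end{equation}

(iii) \emph{Testing with the difference quotient.} Let $w=\partial^h\tilde u$ and $I_h=\int_{\T_L}\partial^h\gamma''\cdot w(s,0)\,ds$. We choose $\varphi=\zeta^2w$ in \eqref{eq:diff} and use
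\[
\nabla w\,N_h=J_h\bigl(\partial^h(\nabla\tilde u\,A)-\nabla\tilde u\,\partial^hA\bigr).
\]
The matrix $\partial^h(\nabla\tilde u\,A)$ is trace-free and has symmetric part $\partial^h\tilde D$. Thus $I_h=X_h+E_1+E_2+E_3$, where
\[
E_1=-\int_Q\zeta^2J_h\,\partial^h\tilde\Sigma:(\nabla\tilde u\,\partial^hA),\qquad
E_2=\int_Q\zeta^2\,\tilde\Sigma\,\partial^hN^T:\nabla w,\qquad
E_3=2\int_Q\zeta M:(w\otimes\nabla\zeta).
\]
By \eqref{eq:exp}, \eqref{eq:known} and \eqref{eq:M},
\[
|E_1|\le CZ_h\|\nabla\tilde u\|_m\|\partial^hA\|_q\le CZ_h,\qquad |E_3|\le C\|\zeta M\|_r\|\partial_s\tilde u\|_{r'}\le C(1+Z_h).
\]
The term $E_2$ contains $\nabla w$, for which we have no bound uniform in $h$. We therefore sum by parts:
\[
E_2=-\int_Q\zeta^2\Bigl((\partial^{-h}\tilde\Sigma)(\partial^hN^T)_{-h}+\tilde\Sigma\,\partial^{-h}\partial^hN^T\Bigr):\nabla\tilde u .
\]
Here $\|\zeta\partial^{-h}\tilde\Sigma\|_r=Z_h$. Since $N$ is linear in $\nabla\Phi$, we also have $\|\partial^{-h}\partial^hN\|_r\le CY_h$. Using $\frac1r+\frac1q+\frac1m=1$ again, we get $|E_2|\le C(Z_h+Y_h)$. With \eqref{eq:ZX} and \eqref{eq:YZ} it follows that $X_h\le I_h+C(1+X_h^{1/2})$. Hence $X_h\le2I_h+C$, and therefore
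\[
cY_h^2\le I_h+C .
\]
Now let $h\to0$. As $\gamma\in H^4\subset C^3$, we have $Y_h\to Y:=\|\partial_s^2\nabla\Phi\|_r$ and
\[
I_h=-\int_{\T_L}\partial^{-h}\partial^h\gamma''\cdot u(\gamma)\,ds\longrightarrow-\int_{\T_L}\gamma''''\cdot u(\gamma)\,ds .
\]
This proves
\begin{equation}\label{eq:main}
\int_{\T_L}\gamma''''\cdot u(\gamma)\,ds\le C-cY^2 .
\end{equation}

(iv) \emph{The cubic term.} The field $H=|\partial_s^2\Phi|^2\partial_s\Phi$ belongs to $C^1(\bar Q)$ and equals $\kappa^2\tau$ on $\{y=0\}$. It satisfies
\[
|\nabla H|\le C\bigl(|\partial_s\nabla\Phi|\,|\partial_s^2\nabla\Phi|+|\partial_s\nabla\Phi|^3\bigr),
\]
so that $\|\nabla H\|_{q/3}\le C(1+Y)$. By Green's formula and \eqref{eq:exp},
\[
\int_{\T_L}(\kappa^2\tau)'\cdot u(\gamma)\,ds=\int_{Q\cap\{y>0\}}\bigl(\partial_yH\cdot\partial_s(\zeta\tilde u)-\partial_sH\cdot\partial_y(\zeta\tilde u)\bigr)\le C\|\nabla H\|_{q/3}\|\tilde u\|_{W^1_m(Q)}\le C(1+Y).
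\]
In view of \eqref{eq:frenet} and \eqref{eq:main}, the integral in the statement is at most $C+CY-cY^2\le C$.
\end{proof}

\subsection{The regularised problem}\label{sec:approx}

We now construct solutions as graphs over the initial curve. Let $\gamma_0\colon\T\to\Gamma_0$ be the arc-length parametrisation of $\Gamma_0\in\cA_K$, and let $n_0$ be its normal. In this subsection the variable on $\T$ is $\theta$. We set
\[
\nu=\cR_\rho n_0(\cdot,\ell),\qquad \gamma_0^j=\cR_\rho\gamma_0(\cdot,1/j),\qquad \gamma_0^\infty=\gamma_0,
\]
where $\ell=\ell(K)>0$ is so small that $|\nu-n_0|\le\frac18$. Then $\nu$ is smooth with $\|\nu\|_{C^2}\le C$. The curves $\gamma_0^j$ are smooth for $j<\infty$ and converge to $\gamma_0$ in $H^2$. For $f\in H^2(\T)$, let $\Gamma_j[f]$ be the curve parametrised by
\[
\gamma=\gamma_0^j+f\nu .
\]
There is $\sigma=\sigma(K)>0$ such that $\|\gamma-\gamma_0\|_{C^1}\le\frac1{8K}$ whenever $j$ is large and $\|f\|_{C^1}\le2\sigma$. In this case $\frac12\le|\partial_\theta\gamma|\le2$ and $\nu\cdot n\ge\frac12$. Moreover, $\Gamma_j[f]$ is an interface which satisfies the last three conditions in \eqref{eq:AK} with $2K$ in place of $K$. Its curvature has the form
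\begin{equation}\label{eq:kappa}
\kappa=\frac{\nu\cdot n}{|\partial_\theta\gamma|^2}\,\partial_\theta^2f+b_j(\theta,f,\partial_\theta f),\qquad |b_j|\le C\bigl(1+|\partial_\theta^2\gamma_0^j|\bigr),
\end{equation}
where $b_j$ is smooth for $j<\infty$. Consequently there is $R=R(K)$ such that
\begin{equation}\label{eq:H2}
\|f\|_{C^1}\le2\sigma\ \text{ and }\ \cW[\Gamma_j[f]]\le2K\quad\Longrightarrow\quad\Gamma_j[f]\in\cA_{2K}\ \text{ and }\ \|f\|_{H^2}\le R .
\end{equation}
The kinematic condition for $\gamma=\gamma_0^j+f\nu$ reads
\[
\partial_tf=V_j(f):=\frac{u_{\Gamma_j[f]}(\gamma)\cdot n}{\nu\cdot n}.
\]
By Lemma \ref{lem:u}, $V_j$ is continuous from $\{f\in H^2;\ \|f\|_{C^1}\le2\sigma\}$ to $C(\T)$. It is bounded on bounded sets, uniformly in $j$. We fix a continuous function $\chi\colon H^2(\T)\to[0,1]$ which equals one if $\|f\|_{C^1}\le\sigma$ and $\|f\|_{H^2}\le R$, and which vanishes if $\|f\|_{C^1}\ge2\sigma$ or $\|f\|_{H^2}\ge2R$. For $\eps\in(0,1)$ and large $j<\infty$ we consider
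\begin{equation}\label{eq:Peps}\tag{P$_\eps$}
\partial_tf+\eps\,\partial_\theta^4f=\chi(f)V_j(f),\qquad f(0)=0 .
\end{equation}

\begin{lemma}[Uniform bounds]\label{lem:approx}
There is $T=T(K,p,\mu_\pm,\Omega)>0$ with the following property. For each large $j$ and all sufficiently small $\eps$, depending on $j$, problem \eqref{eq:Peps} has a solution $f\in H^1(0,1;L_2)\cap L_2(0,1;H^4)$ with
\begin{equation}\label{eq:stay}
\|f(t)\|_{C^1}\le\sigma,\qquad \cW[\Gamma_j[f(t)]]\le2K
\end{equation}
for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
(i) \emph{Existence.} Given $g\in L_2(0,1;H^2)$, solve the linear problem with right-hand side $\chi(g)V_j(g)$. This right-hand side is uniformly bounded. The solution therefore lies in a fixed bounded set of $H^1(0,1;L_2)\cap L_2(0,1;H^4)$, which is relatively compact in $L_2(0,1;H^2)$. By dominated convergence it depends continuously on $g$. Schauder's theorem gives a solution $f$, and $f\in C([0,1];H^2)$.

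For large $j$ we have $\cW[\Gamma_j[0]]\le\frac32K$. Let $T_j\in(0,1]$ be the largest time such that \eqref{eq:stay} holds on $[0,T_j]$. On this interval \eqref{eq:H2} applies and $\chi(f)=1$.

(ii) \emph{The curvature.} By \eqref{eq:kappa}, the $L_2(d\theta)$-gradient of $f\mapsto\cW[\Gamma_j[f]]$ is
\[
\mathcal G(f)=(2\partial_s^2\kappa+\kappa^3)(\nu\cdot n)|\partial_\theta\gamma|=\frac{2(\nu\cdot n)^2}{|\partial_\theta\gamma|^3}\,\partial_\theta^4f+\mathcal G_0(f),\qquad
|\mathcal G_0(f)|\le C_j\bigl(1+|\partial_\theta^2f|^3+(1+|\partial_\theta^2f|)|\partial_\theta^3f|\bigr).
\]
For $\|f\|_{H^2}\le R$, interpolation gives $\|\partial_\theta^2f\|_{L_\infty}\le C\|f\|_{H^4}^{1/4}$ and $\|\partial_\theta^3f\|_{L_2}\le C\|f\|_{H^4}^{1/2}$. Hence $\|\mathcal G_0(f)\|_{L_2}\le C_j(1+\|f\|_{H^4}^{3/4})$, and Young's inequality yields
\[
-\int_\T\mathcal G(f)\,\partial_\theta^4f\,d\theta\le C_j .
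\]
The map $\mathcal G\colon H^4\to L_2$ is continuous and grows at most linearly on sets that are bounded in $H^2$. Mollification in time thus shows that $\cW$ is absolutely continuous along $f$, with derivative $\int\mathcal G(f)\,\partial_tf\,d\theta$. For almost every $t$ the interface is of class $H^4$, and Proposition \ref{prop:curv} with $2K$ in place of $K$ gives
\[
\frac d{dt}\cW=\int_\Gamma(2\partial_s^2\kappa+\kappa^3)\,u\cdot n\,ds-\eps\int_\T\mathcal G(f)\,\partial_\theta^4f\,d\theta\le C+\eps C_j .
\]
If $\eps C_j\le1$, we conclude that $\cW\le\frac32K+Ct$ on $[0,T_j]$.

(iii) \emph{The slope.} Testing \eqref{eq:Peps} with $f$ gives $\|f(t)\|_{L_2}\le Ct$. Therefore
\[
\|f(t)\|_{C^1}\le C\|f(t)\|_{L_2}^{1/4}\|f(t)\|_{H^2}^{3/4}\le Ct^{1/4},\qquad t\in[0,T_j].
\]
The constants in the conclusions of (ii) and (iii) do not depend on $j$, $\eps$ or $\Gamma_0\in\cA_K$. So neither inequality in \eqref{eq:stay} can become an equality before a time $T>0$ as in the statement.
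\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:local}}]
(i) Choose $\eps_j\to0$ such that Lemma \ref{lem:approx} applies, and let $f_j$ be the corresponding solutions. On $[0,T]$ we have $\|f_j(t)\|_{H^2}\le R$ and $\|\partial_tf_j(t)\|_{H^{-2}}\le C$. By interpolation and the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];C^1(\T))$ to some $f$, and $f_j(t)\rightharpoonup f(t)$ in $H^2$ for every $t$. By Lemma \ref{lem:u}, $V_j(f_j(t))\to V_\infty(f(t))$ in $C(\T)$ for every $t$, with a uniform bound. Since $\eps_j\partial_\theta^4f_j\to0$ in $H^{-2}$, we obtain
\[
f(t)=\int_0^tV_\infty(f(t'))\,dt' .
\]
The integrand is continuous with values in $C(\T)$, again by Lemma \ref{lem:u}. Hence $\gamma=\gamma_0+f\nu$ has the properties required in Definition \ref{def:sol}. The functional $\cW$ is lower semicontinuous under the above convergence, so $\Gamma(t)\in\cA_{2K}$ by \eqref{eq:H2}.

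(ii) To continue the solution, let $t_1=T$. Given $t_i$, let $K_i$ be the least integer with $\Gamma(t_i)\in\cA_{K_i}$. We apply (i) at time $t_i$ and set $t_{i+1}=t_i+T(K_i)$. If $T_{\max}=\lim t_i$ is finite, then $K_i\to\infty$. By Lemma \ref{lem:energy} and the isoperimetric inequality, the length stays bounded and bounded away from zero. So one of the three quantities in the statement is unbounded.
\end{proof}

\begin{remark}
In the proof of local existence, the condition on $\partial\Omega$ enters only through Lemma \ref{lem:u}. The first assertion of Theorem \ref{thm:local} therefore also holds with $u-u_b\in W^1_{p,0}(\Omega)$ for a fixed divergence-free $u_b\in W^1_p(\Omega)$. This includes the Taylor--Couette flow of two such fluids between rotating cylinders.
\end{remark}

\section{Finite-time relaxation to a circle and global existence}\label{sec:global}

We measure the distance from equilibrium by the isoperimetric deficit
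\[
E[\Gamma]=L-2\sqrt{\pi\,|\ins\Gamma|}\ge0,
\]
which vanishes exactly for circles. We also set
\[
\beta=\max\Bigl\{\frac{p}{2(p-1)},\ \frac{p-2}{p-1}\Bigr\}.
\]
Note that $\beta<1$ because $p>2$.

\begin{theorem}\label{thm:global}
Let $p>2$ and $K\ge1$. There are $C_*,\eps_*>0$, depending only on $K$, $p$, $\mu_\pm$ and $\Omega$, such that the following holds for $\Gamma_0\in\cA_K$ and $t^*=C_*E[\Gamma_0]^{1-\beta}$.
\begin{itemize}
\item[(i)] Let $\Gamma(t)$ be any solution with initial value $\Gamma_0$ which exists on $[0,t^*]$ and lies in $\cA_{2K}$ there. Then $\Gamma(t^*)$ is a circle. Its centre has distance at most $C_*E[\Gamma_0]^{1-\beta/p'}$ from the barycentre of $\ins\Gamma_0$.
\item[(ii)] The only continuation of such a solution beyond $t^*$ is $\Gamma(t)=\Gamma(t^*)$ with $u=0$.
\item[(iii)] If $E[\Gamma_0]\le\eps_*$, then \eqref{eq:P} has a solution on $[0,\infty)$ with initial value $\Gamma_0$. It is a fixed circle for $t\ge t^*$.
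\end{itemize}
\end{theorem}

Parts (i) and (ii) require no smallness. Part (iii) applies to all curves that are close in $H^2$ to a circle in $\Omega$. It also allows large oscillations of the curvature, provided that the deficit is small in terms of $K$. The proof follows the scheme of \cite[Section 3.2]{LPV}, with the next lemma in the role of the energy inequality used there.

\begin{lemma}[Energy and dissipation]\label{lem:ED}
Every $\Gamma\in\cA_K$ satisfies $\cD[\Gamma]\ge c\,E[\Gamma]^\beta$.
\end{lemma}

\begin{proof}
We write $\cD=\cD[\Gamma]$ and note that $\|S(Du)\|_{L_{p'}}\le C\cD^{1/p'}$.

(i) \emph{The pressure is almost constant on each side.} Let $U=\Phi(Q_{\delta_0})$. Let $P_-$ and $P_+$ be the means of $P$ over the parts of $U$ inside and outside $\Gamma$, and let $P_*$ be the corresponding piecewise constant function. By \eqref{eq:weak} and (N) on each part, $\|P-P_*\|_{L_{p'}(U)}\le C\cD^{1/p'}$. The number $\lambda=P_--P_+$ satisfies $|\lambda|\le C$ by Lemma \ref{lem:u}. For $\varphi\in W^1_{p,0}(U)$ we have $\int P_*\dv\varphi=-\lambda\int_\Gamma n\cdot\varphi\,ds$. Hence \eqref{eq:weak} gives
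\begin{equation}\label{eq:kl}
\Bigl|\int_\Gamma(\kappa-\lambda)\,n\cdot\varphi\,ds\Bigr|\le C\cD^{1/p'}\|\nabla\varphi\|_{L_p}.
\end{equation}

(ii) \emph{A bound for the tangent.} The function $g_\lambda=\tau-\lambda(\gamma-\bar\gamma)^\perp$ has mean zero and satisfies $g_\lambda'=(\kappa-\lambda)n$ and $\|g_\lambda\|_{L_\infty}\le C$. Given $z\in L_{p/2}(\T_L;\R^2)$, let $\phi$ be the primitive of $z-\bar z$ with mean zero. We use \eqref{eq:kl} with $\varphi\circ\Phi=\zeta(y)\,\cR_\rho\phi$, where $\zeta\in C_c^\infty(-\delta_0,\delta_0)$ and $\zeta(0)=1$. By \eqref{eq:Rrules} and \eqref{eq:ext} with $a=p/2$, we have $\|\nabla\varphi\|_{L_p}\le C\|z\|_{L_{p/2}}$. Since $\int g_\lambda\cdot z=-\int g_\lambda'\cdot\phi$, duality yields
\[
\|g_\lambda\|_{L_{p/(p-2)}}\le C\cD^{1/p'}.
\]
If $p\le4$, then $p/(p-2)\ge2$ and so $\|g_\lambda\|_{L_2}^2\le C\cD^{2/p'}$. If $p>4$, the bound in $L_\infty$ gives $\|g_\lambda\|_{L_2}^2\le C\int|g_\lambda|^{p/(p-2)}\le C\cD^{(p-1)/(p-2)}$. In both cases,
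\begin{equation}\label{eq:gl}
\|g_\lambda\|_{L_2}^2\le C\cD^{1/\beta}.
\end{equation}
Let $\omega=2\pi/L$. As $\Gamma$ is embedded, $\int\kappa\,ds=2\pi$, and therefore
\[
L(\omega-\lambda)=\int_{\T_L}g_\lambda'\cdot n\,ds=\int_{\T_L}\kappa\,g_\lambda\cdot\tau\,ds .
\]
Thus $|\omega-\lambda|\le C\|g_\lambda\|_{L_2}$, and \eqref{eq:gl} also holds for $g_\omega=\tau-\omega(\gamma-\bar\gamma)^\perp$.

(iii) \emph{Fourier expansion.} Identify $\R^2$ with $\mathbb C$ and write $\gamma-\bar\gamma=\sum_{l\ne0}a_le^{il\omega s}$. Parseval's identity gives
\[
L=\int|\gamma'|^2=L\omega^2\sum l^2|a_l|^2,\qquad 2|\ins\Gamma|=L\omega\sum l|a_l|^2,\qquad \|g_\omega\|_{L_2}^2=L\omega^2\sum(l-1)^2|a_l|^2 .
\]
Since $l(l-1)\le2(l-1)^2$ for every integer $l$, we obtain
\[
E[\Gamma]\le L-\frac{4\pi|\ins\Gamma|}L=L\omega^2\sum l(l-1)|a_l|^2\le2\|g_\omega\|_{L_2}^2\le C\cD^{1/\beta}.\qedhere
\]
\end{proof}

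\begin{proof}[\textbf{Proof of Theorem \ref{thm:global}}]
Let $E(t)=E[\Gamma(t)]$. By Lemma \ref{lem:energy}, every solution satisfies $E'(t)=-\cD[\Gamma(t)]$.

(i) While $\Gamma(t)\in\cA_{2K}$, Lemma \ref{lem:ED} gives $E'\le-cE^\beta$. Hence
\[
E(t)^{1-\beta}\le E(0)^{1-\beta}-c(1-\beta)t
\]
as long as $E(t)>0$. It follows that $E$ vanishes from some time $t_0\le E(0)^{1-\beta}/(c(1-\beta))$ on, and $t_0\le t^*$ if $C_*$ is large enough. So $\Gamma(t^*)$ is a circle. By \eqref{eq:transport} with $\phi=x_1$ and $\phi=x_2$, the barycentre moves with speed at most $\|u\|_{L_\infty}\le C\cD^{1/p}$. Its total displacement is at most
\[
C\int_0^{t_0}\cD^{1/p}\,dt\le C\,t_0^{1/p'}\Bigl(\int_0^{t_0}\cD\,dt\Bigr)^{1/p}\le C\,E(0)^{\frac{1-\beta}{p'}+\frac1p}=C\,E(0)^{1-\beta/p'} .
\]

(ii) If $\Gamma$ is a circle, the right-hand side of \eqref{eq:weak} vanishes on divergence-free fields, so $u_\Gamma=0$. A fixed circle is therefore a solution. Conversely, along any continuation $E$ is non-negative and non-increasing, and hence identically zero. Thus $\cD=0$ and $u=0$, and \eqref{eq:transport} shows that $\ins\Gamma(t)$ does not change.

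(iii) Let $T$ be the time from Theorem \ref{thm:local}, and choose $\eps_*$ such that $C_*\eps_*^{1-\beta}\le T$. If $E[\Gamma_0]\le\eps_*$, then $t^*\le T$, and the solution from Theorem \ref{thm:local} lies in $\cA_{2K}$ on $[0,t^*]$. By (i) it is a circle at time $t^*$, and by (ii) it extends as this circle to all later times.
\end{proof}

\end{document}
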